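\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\wt}{\widetilde}
\newcommand{\epsi}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tors}{Tors}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\numberwithin{equation}{section}

\begin{document}
\title[Enriques involutions of Godeaux surfaces]{A short proof of the
classification of Godeaux surfaces with an Enriques involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mendes Lopes and Pardini that
every Godeaux surface with an involution whose quotient is birational to
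an Enriques surface belongs to the family of Keum and Lee. A parity
argument shows that the involution fixes a paracanonical curve pointwise,
and this forces it to come from a reflection in one of the coordinates of
Reid's model.\\
A second parity argument reproves the theorem of Calabri, Ciliberto and
Mendes Lopes that the torsion group is $\Z_4$, so no earlier result on
involutions of Godeaux surfaces is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a Godeaux surface we mean a smooth minimal surface $S$ of general type
with $K_S^2=1$ and $p_g(S)=q(S)=0$. An involution $\sigma$ of $S$ is an
\emph{Enriques involution} if $S/\sigma$ is birational to an Enriques
surface. The classification of such pairs $(S,\sigma)$ was reached in the
following steps:
\begin{itemize}
\item[---] Miyaoka and Reid (\cite{Mi}, \cite{Re}) showed that the torsion
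group of a Godeaux surface is cyclic of order at most $5$, and Reid gave
equations for the surfaces with torsion of order at least $3$;
\item[---] Keum and Lee (\cite{KL}) found Enriques involutions on a
subfamily of Reid's surfaces with torsion $\Z_4$;
\item[---] Calabri, Ciliberto and Mendes Lopes (\cite{CCM}), as part of a
study of all involutions of Godeaux surfaces, proved that an Enriques
involution can exist only if the torsion is $\Z_4$;
\item[---] Mendes Lopes and Pardini (\cite[Thm.~3.2]{MP}) proved that the
examples of Keum and Lee are the only ones.
\end{itemize}

The proof in \cite{MP} starts from the results of \cite{CCM} on the five
isolated fixed points, the bicanonical pencil and the torsion group. It
finds the class of the branch curve by means of the classification of
superelliptic linear systems on Enriques surfaces, and deduces an explicit
generator of the torsion group. Kawamata--Viehweg vanishing then gives the
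dimensions of the eigenspaces of the involution on twelve spaces of
twisted pluricanonical sections, from which the equations are read off.
The only other approach we know of is the one suggested in
\cite[\S 3]{MP}, which goes through \cite{CCM} and Maggiolo's
computer-assisted list of automorphism groups (\cite{Ma}).

Here we prove the same theorem (Theorem \ref{thm:main}) without any of
these steps. Our only input on Godeaux surfaces is the theorem of Miyaoka
and Reid (Theorem \ref{thm:reid}), which does not mention involutions and
is needed even to state the result. Our only input on Enriques surfaces,
beyond their definition, is the intersection lattice. In
\S\ref{sec:converse}, which is not needed for the theorem, we check that
the converse holds with no smoothness assumption on the canonical model.
\smallskip

The method rests on three observations:
\begin{itemize}
\item[(a)] by the Hurwitz formula and parity, $\sigma$ fixes pointwise a
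paracanonical curve of the canonical model (Proposition \ref{prop:fixed});
\item[(b)] a suitable isotropic class on the Enriques surface gives two
more paracanonical curves, so the torsion has order $4$
(Proposition \ref{prop:torsion});
\item[(c)] an involution that fixes pointwise a reduced canonical curve
$\{x=0\}$ acts trivially on the canonical ring modulo $x$, up to the sign
$(-1)^m$ in degree $m$ (Lemma \ref{lem:lift}). This determines the action
in all degrees at once.
\end{itemize}

Several ingredients have precedents. The equality $K_SR=1$ for the fixed
curve $R$, which underlies (a), is proved for arbitrary involutions in
\cite[Prop.~4.5]{CCM} (see also \cite{KL}) by means of fixed point
formulae and vanishing. The index theorem is used to produce torsion in
that same proposition. The classes $B$ and $E$ that we use for (b) appear,
with much more geometric information, in \cite[Prop.~3.9]{CCM} and
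\cite[Prop.~3.4]{MP}; see also \cite[\S 4]{CU}. That the fixed curve of
the examples is paracanonical is noted in \cite[Ex.~3.1]{MP}, and the idea
of studying the canonical ring by restriction to such a curve is due to
Reid (\cite{Re}).
\bigskip

{\bf Notation and conventions:} All varieties are complex and projective.
Linear equivalence is written $\equiv$, the group of divisors modulo
numerical equivalence is $\Num$, and $\tors(S)$ is the torsion subgroup of
$\Pic(S)$. A \emph{paracanonical curve} is a member of $|K+\tau|$, where
$\tau$ is a torsion class. We set $i=\sqrt{-1}$.

\section{Galois covers and isotropic classes}

In this section we state the theorem of Miyaoka and Reid and prove two
general lemmas.

\subsection{The torsion cover}\label{ssec:cover}
Let $S$ be a Godeaux surface and let $X$ be its canonical model. The
singularities of $X$ are rational double points, so $\tors(X)=\tors(S)$.
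This group defines the maximal connected abelian \'etale cover
$c\colon\wt X\to X$, to which every automorphism of $X$ lifts. We have
$\wt X=\Proj A$, where
\[A=\bigoplus_{m\ge 0}A_m,\qquad A_m=H^0(\wt X,mK_{\wt X}).\]
If $\tors(S)\cong\Z_4$, we fix a generator $g$ of the Galois group of $c$
and say that $s\in A$ has \emph{weight} $k\in\Z_4$ if $g^*s=i^ks$. The
part of $A_1$ of weight $2$ is $H^0(X,K_X+\eta)$, where $\eta\in\tors(X)$
is the element of order $2$.

\begin{thm}[\cite{Mi}, {\cite[\S 2]{Re}}; for (ii) see also \cite{FR}]
\label{thm:reid}
Let $S$ be a Godeaux surface. Then:
\begin{enumerate}
\item $\tors(S)$ is cyclic of order at most $5$;
\item if $\tors(S)\cong\Z_4$, then
\begin{equation}\label{eq:reid}
A=\C[x_1,x_2,x_3,y_1,y_3]/(q_0,q_2),
\end{equation}
where $x_k$, $y_k$, $q_k$ have weight $k$ and degree $1$, $2$, $4$
respectively.
\end{enumerate}
\end{thm}

\subsection{Lifting involutions to \'etale covers}
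In the next lemma the fixed curve may be singular or reducible, and it may
pass through singular points of the surface.

\begin{lem}\label{lem:lift}
Let $X$ be a normal surface with $K_X$ Cartier and ample, let
$c\colon\wt X\to X$ be a connected \'etale Galois cover with group $G$,
and let $A$ be the canonical ring of $\wt X$. Let $\sigma$ be an
involution of $X$ that lifts to an automorphism of $\wt X$ and fixes
pointwise a reduced curve $C$. Assume that $\wt C:=c^*C$ is the divisor of
a section $x\in A_1$. Then:
\begin{enumerate}
\item exactly one lift $\wt\sigma$ of $\sigma$ fixes $\wt C$ pointwise,
and it is an involution commuting with $G$;
\item the involution $\theta$ of the ring $A$ given on $A_m$ by
$(-1)^m\wt\sigma^*$ satisfies
\[\theta(x)=-x,\qquad \theta(s)-s\in xA\quad\text{for all } s\in A.\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $h$ be any lift of $\sigma$. Since $\sigma$ is the identity on $C$
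and $G$ acts freely, $\wt C$ is the disjoint union of the closed sets
$\{p\in\wt C: h(p)=\gamma(p)\}$, for $\gamma\in G$. Being ample, $\wt C$
is connected, so just one of these sets is non-empty. For the
corresponding $\gamma$, the map $\wt\sigma:=\gamma^{-1}h$ is the unique
lift that fixes $\wt C$ pointwise. The inverse of $\wt\sigma$ and its
conjugates by elements of $G$ are lifts with the same property, hence they
are equal to $\wt\sigma$.
\medskip

(ii) At a general point of any component of $\wt C$ the surface $\wt X$ is
smooth, and we can linearize $\wt\sigma$: there are analytic coordinates
$u,v$ with $\wt C=\{v=0\}$ and $\wt\sigma(u,v)=(u,-v)$. In these
coordinates
\[s=\varphi(u,v)(du\wedge dv)^{m}\quad\Longrightarrow\quad
\theta(s)=\varphi(u,-v)(du\wedge dv)^{m}.\]
So $\theta(s)-s$ vanishes on $\wt C$. Since $\wt C$ is reduced and $\wt X$
is normal, $\theta(s)-s$ is divisible by $x$. Finally, $\theta(x)$ and $x$
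have the same divisor, so their ratio is a constant. It is $-1$ because
$x$ vanishes to order exactly one along $v=0$.
\end{proof}

\subsection{Isotropic classes}
If $Y$ is an Enriques surface, then $\Num(Y)$ is the even unimodular
lattice $U\oplus E_8(-1)$ of signature $(1,9)$
(\cite[Ch.~VIII, \S 15]{BHPV}). The following lemma is the first case of
the well-known inequality $\Phi(B)^2\le B^2$ (\cite[Cor.~2.7.1]{CD}). We
include the standard reduction argument, to make clear that it involves no
geometry. It uses two facts from \cite[Ch.~4, \S 8.1]{CS}: $E_8$ is the
only positive definite even unimodular lattice of rank $8$, and every
point of $E_8\otimes\mathbb R$ is at distance at most $1$ from $E_8$.

\begin{lem}\label{lem:isotropic}
Let $Y$ be an Enriques surface and let $B\in\Num(Y)$ satisfy $B^2=2$. Then
there is $E\in\Num(Y)$ with $E^2=0$ and $BE=1$.
\end{lem}

\begin{proof}
Since $B^\perp$ is negative definite, it contains no non-zero isotropic
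class. Choose an isotropic $E$ with $n:=BE$ positive and minimal. Then $E$
is primitive, so there is an isotropic $E'$ with $EE'=1$, and
$N:=\langle E,E'\rangle^\perp\cong E_8(-1)$. Write $B=aE+nE'+v$ with
$v\in N$, and choose $w\in N$ with $-n^2\le (v-nw)^2\le 0$. The class
$E'':=E'+w-\frac12w^2E$ is isotropic, and
\[2-2n\,BE''=(B-nE'')^2=(v-nw)^2.\]
Hence $0<2n\,BE''\le 2+n^2$. Minimality gives $2n^2\le 2+n^2$, that is,
$n=1$.
\end{proof}

\section{The classification of Enriques involutions}\label{sec:main}

We begin with the family of Keum and Lee (\cite[Ex.~4.3]{KL}), in the form
given in \cite[Ex.~3.1]{MP}.

\begin{ex}\label{ex:KL}
Let $S$ be a Godeaux surface with $\tors(S)\cong\Z_4$. A presentation
\eqref{eq:reid} embeds $\wt X$ in $\pp(1,1,1,2,2)$, with $g$ acting as
$(ix_1,-x_2,-ix_3,iy_1,-iy_3)$. The monomials of the right degree and
weight to occur in the two equations are:
\[
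\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & \text{even in } x_2 & \text{odd in } x_2\\ \hline
q_0 & x_1^4,\ x_2^4,\ x_3^4,\ x_1^2x_3^2,\ x_1x_2^2x_3,\ y_1y_3
    & x_1x_2y_1,\ x_2x_3y_3\\
q_2 & x_1^2x_2^2,\ x_2^2x_3^2,\ x_1^3x_3,\ x_1x_3^3,\ y_1^2,\ y_3^2
    & x_1x_2y_3,\ x_2x_3y_1
\end{array}
\]
Suppose that the four monomials in the last column do not occur. Then
\begin{equation}\label{eq:KL}
\wt\sigma\colon(x_1,x_2,x_3,y_1,y_3)\mapsto(-x_1,x_2,-x_3,y_1,y_3)
\end{equation}
preserves $\wt X$ and commutes with $g$, so it induces an involution
$\sigma$ of $X$ and of $S$. As an automorphism of $\pp(1,1,1,2,2)$, the
map \eqref{eq:KL} is the reflection $x_2\mapsto -x_2$.
\end{ex}

\begin{thm}[{\cite[Thm.~3.2]{MP}}]\label{thm:main}
If $\sigma$ is an Enriques involution of a Godeaux surface $S$, then
$\tors(S)\cong\Z_4$ and, for a suitable presentation \eqref{eq:reid}, the
pair $(S,\sigma)$ is the one described in Example \ref{ex:KL}.
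\end{thm}

We set up the notation for the proof. The fixed locus of $\sigma$ is the
disjoint union of a smooth curve $R$ and a finite set, both a priori
possibly empty. Consider the diagram
\begin{equation}\label{eq:diagram}
\begin{CD}
S@<{\epsi}<<V@>{\pi}>>W@>{f}>>Y,
\end{CD}
\end{equation}
where:
\begin{itemize}
\item $\epsi$ blows up the isolated fixed points, with exceptional curves
$F_j$;
\item $\pi$ is the quotient by the induced involution, so $W$ is smooth;
\item $f$ is the morphism to the minimal model $Y$, an Enriques surface.
\end{itemize}
We have $K_W\equiv f^*K_Y+\Delta$, where $\Delta\ge 0$ and the support of
$\Delta$ is the whole exceptional locus of $f$. On $S$ we set
\[\eta:=\epsi_*\pi^*f^*K_Y,\qquad Z:=\epsi_*\pi^*\Delta,\]
so that $2\eta\equiv 0$ and $Z\ge 0$. The involution induced on the
canonical model $X$ is again denoted by $\sigma$.

\begin{prop}\label{prop:fixed}
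With this notation:
\begin{enumerate}
\item $K_SZ=0$ and $K_SR=1$;
\item $\eta$ has order $2$, and $\sigma$ fixes pointwise a reduced curve
$C\in|K_X+\eta|$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The Hurwitz formula reads $K_V\equiv\pi^*K_W+\epsi^*R+\sum F_j$.
Comparing with $K_V\equiv\epsi^*K_S+\sum F_j$, we get
$\epsi^*(K_S-R)\equiv\pi^*K_W$. Therefore
\begin{equation}\label{eq:hurwitz}
K_S-R\equiv\eta+Z,\qquad Z^2=(K_S-R)^2=2K_W^2.
\end{equation}
By adjunction $K_SZ$ has the same parity as $Z^2$, so it is even. On the
other hand $K_SZ+K_SR=K_S^2=1$, and both summands are non-negative because
$K_S$ is nef. This proves (i).
\medskip

(ii) By \eqref{eq:hurwitz} we have $R+Z\in|K_S+\eta|$, so
$\eta\not\equiv 0$ because $p_g(S)=0$. By (i), the map $S\to X$ contracts
$Z$ and all the components of $R$ but one. Hence the push-forward $C$ of
$R+Z$ to $X$ is the image of that component, with multiplicity one.
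\end{proof}

\begin{prop}[cf.~{\cite[Prop.~5.3]{CCM}}]\label{prop:torsion}
The group $\tors(S)$ is cyclic of order $4$.
\end{prop}

\begin{proof}
Set $H:=\pi_*\epsi^*K_S$. Since the class of $K_S$ is $\sigma$-invariant,
$\pi^*H\equiv 2\epsi^*K_S$; hence $H$ is nef and $H^2=2$. By the
projection formula $H\Delta=K_SZ=0$, so $H$ has degree zero on every curve
contracted by $f$. Thus $H\equiv f^*B$, where $B$ is nef and $B^2=2$.

By Lemma \ref{lem:isotropic} there is a divisor $E$ on $Y$ with $E^2=0$
and $BE=1$. Both $E$ and $E+K_Y$ have $\chi=1$ by Riemann--Roch, and both
have $h^2=0$ by Serre duality, because $B$ is nef. So both classes are
effective. Setting $D:=\epsi_*\pi^*f^*E$, we see that the classes $D$ and
$D+\eta$ are effective. Moreover
\[K_SD=H\cdot f^*E=1,\qquad D^2\ge(\pi^*f^*E)^2=0,\]
since blowing down does not decrease self-intersection. By adjunction
$D^2$ is odd, so $D^2\ge 1$. The class $\tau:=D-K_S$ then satisfies
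$K_S\tau=0$ and $\tau^2=D^2-1\ge 0$. By the index theorem $\tau$ is
numerically trivial, hence it is torsion, because $q(S)=0$.

Now $K_S+\tau$ and $K_S+\tau+\eta$ are effective while $K_S$ is not, so
$\tau\notin\{0,\eta\}$. Thus the order of $\tors(S)$ is even and greater
than $2$, and we conclude by Theorem \ref{thm:reid}, (i).
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:torsion} we can choose a presentation
\eqref{eq:reid}. The section $x_2$ spans $H^0(X,K_X+\eta)$, so its divisor
on $\wt X$ is $c^*C$, with $C$ as in Proposition \ref{prop:fixed}. Apply
Lemma \ref{lem:lift} with $x=x_2$. We obtain a lift $\wt\sigma$ of
$\sigma$ and an involution $\theta$ of $A$ that preserves degrees and
weights, changes the sign of $x_2$, and is the identity modulo $x_2$.
Comparing degrees and weights, we find $a,b\in\C$ such that
\[\theta(x_1)=x_1,\quad\theta(x_3)=x_3,\quad
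\theta(y_1)=y_1+ax_2x_3,\quad\theta(y_3)=y_3+bx_1x_2.\]
Replace $y_k$ by $\frac12(y_k+\theta(y_k))$ for $k=1,3$. This is an
invertible change of variables that respects degrees and weights, so the
presentation keeps the form \eqref{eq:reid}. Now $\theta$ is the
reflection $x_2\mapsto-x_2$, that is, $\wt\sigma$ is given by
\eqref{eq:KL}.

The reflection preserves the ideal $I=(q_0,q_2)$, and $q_k$ spans the part
of $I$ of degree $4$ and weight $k$. So each $q_k$ is either even or odd
in $x_2$. If $q_k$ were odd, it would be the product of $x_2$ and a
polynomial of degree $3$. This is impossible, because $I$ is prime and is
zero in degrees less than $4$. Hence $q_0$ and $q_2$ are even in $x_2$, as
in Example \ref{ex:KL}.
\end{proof}

\section{The quotients of the Keum--Lee surfaces}\label{sec:converse}

The converse of Theorem \ref{thm:main} is deduced in \cite[Ex.~3.1]{MP}
from results of \cite{CCM}, for $X$ smooth. Lemma \ref{lem:lift} gives it
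directly, for every $X$.

\begin{prop}
If $(S,\sigma)$ is as in Example \ref{ex:KL}, then $X/\sigma$ has at most
rational double points and its minimal resolution is an Enriques surface.
\end{prop}

\begin{proof}
The curve $C\in|K_X+\eta|$ defined by $x_2$ is reduced, because $K_XC=1$
and $K_X$ is Cartier and ample. The reflection $\wt\sigma$ fixes
$\wt C=c^*C$ pointwise. By Lemma \ref{lem:lift}, (ii), the $2$-form $x_2$
is invariant under $\wt\sigma$, hence under
$\Gamma:=\langle\wt\sigma,g^2\rangle\cong\Z_2^2$. Set $T:=\wt X/\Gamma$.

A $2$-form invariant under an involution vanishes on every curve that the
involution fixes pointwise. Since $g^2$ and $g^2\wt\sigma$ have no fixed
point on $\wt C$, the ramification divisor of $\wt X\to T$ is exactly
$\wt C$. So $x_2$ descends to a form without zeros or poles on the smooth
locus of $T$, and $K_T\equiv 0$. The singularities of $T$ are rational,
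because $T$ is a finite quotient of $\wt X$; being Gorenstein, they are
rational double points.

Every element of the coset $g\Gamma$ has square $g^2$, so it has no fixed
point on $\wt X$. Hence $T\to T/g=X/\sigma$ is an \'etale double cover. It
follows that $X/\sigma$ has at most rational double points and that its
minimal resolution has $2K\equiv 0$. This resolution is dominated by $S$,
so it has $p_g=q=0$ and is an Enriques surface.
\end{proof}

\end{document}
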